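\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\prt}{\partial}

\title[Pinned billiard balls]{A short proof of an upper bound on the number
of collisions of pinned billiard balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pinned balls stay in place but carry pseudo-velocities, which are updated by
the law of elastic collision for touching pairs taken in an arbitrary order.
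Burdzy and Duarte bounded the number of collisions in terms of the number $n$
of balls and the dimension. We give a one-page proof of their theorem, with a
smaller bound: if $m$ pairs of balls touch, then there are fewer than
$(2n)^{3m}$ collisions. The proof uses conservation of energy, the
Cauchy--Schwarz inequality and the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

This paper gives a new proof of the main theorem of Burdzy and Duarte
\cite{BD22}, a bound on the number of collisions of pinned balls that is
uniform over all positions, initial velocities and orders of collisions.
The proof is self-contained and consists of one short lemma and one
induction. It also lowers the leading factor of the bound from
$n^{15\ell/2}$ to $n^{3\ell}$, where $\ell$ is an upper bound for the number
of touching pairs (see Theorem \ref{th:main}).

\subsection{Pinned balls}

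The model is due to Athreya, Burdzy and Duarte \cite{ABD23}. Each of $n$
motionless balls is assigned a vector, called its pseudo-velocity. Touching
pairs are examined one at a time, according to a list given in advance. If the
two pseudo-velocities would drive the balls into each other, they are changed
as in an elastic collision. Otherwise nothing happens. The model idealizes a
tight cluster of moving balls, in which many collisions occur before the
positions change appreciably.

The number of collisions was shown to be finite in \cite{ABD23}, with an
estimate that depends on the positions of the centers. That dependence was
removed in \cite{BD22}. We know of no other proof of a uniform bound.

\subsection{Foldings}\label{se:idea}

A folding fixes the points of a half-space and reflects all other points into
it. As observed in \cite{ABD23}, a collision acts as a folding on the vector of
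all pseudo-velocities. So we have to count the jumps of a point that is folded
repeatedly into finitely many half-spaces.

Join the successive positions of the point by segments. The resulting polygonal
line has bounded length, and a stretch of it that uses all the half-spaces must
cross all their boundaries. If such a stretch cannot be short, one can argue by
induction on the number of half-spaces. This plan goes back to Sinai's work on
billiards in a polyhedral angle \cite{Sin78}, continued by Sevryuk \cite{Sev93}
and Chen \cite{Che06}. The version closest to ours is Chen's. His lower bound
for the length of a stretch rests on linear independence of the normal vectors
and deteriorates when they are nearly dependent. Pinned balls can have nearly
dependent normals, and this is also why the estimate in \cite{ABD23} involves
the positions.

Burdzy and Duarte overcame the difficulty by proving that every point of the
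orbit is far from some boundary hyperplane, relative to the distance between
the starting point and the intersection of the half-spaces
\cite[Lemma 4.2, Step 1]{BD22}. Our Lemma \ref{le:key} is a variant of this
statement in which the unit of comparison is the \emph{length of the polygonal
line itself}. That choice, and the two inequalities that prove the lemma, are
the source of the simplification.

\subsection{Hard ball collisions---historical review}

Vaserstein \cite{Vas79} proved that finitely many balls moving in Euclidean
space collide only finitely many times; another proof is due to Illner
\cite{Ill89}. The first uniform estimates in all dimensions were obtained by
Burago, Ferleger and Kononenko. For $n$ identical balls, the bound in
\cite{BFK98} reads
\begin{align}\label{eq:bfk}
\left(32\,n^{3/2}\right)^{n^2}.
\end{align}
Burdzy \cite{Bur22} improved it for fixed dimension and large $n$. Examples with
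exponentially many collisions were constructed by Burago and Ivanov \cite{BI18}
in dimension three and higher, and by Qiu \cite{Qiu26} in the plane. Upper
bounds for moving balls do not transfer directly to pinned balls, because some
pinned evolutions cannot be approximated by moving ones
\cite[Example 5.1]{BD22}.

\subsection{Organization of the paper}

We define the model and state the theorem in Section \ref{se:not}, and we recall
in Section \ref{se:fold} why collisions are foldings. The proof occupies Section
\ref{se:bound}. In Section \ref{se:comp}, on which the proof does not depend, we
compare the results and the method with earlier ones.

\section{Notation, definitions and the main result}\label{se:not}

We write $\calB(x,r)$ for the closed ball of radius $r$ about $x$. Fix $d\geq1$,
$n\geq 3$ and a family $\bF=\{\calB(x_1,1),\dots,\calB(x_n,1)\}$ of balls in
$\R^d$ with disjoint interiors. Its \emph{full graph} has vertices $1,\dots,n$
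and has an edge $(i,j)$ whenever $|x_i-x_j|=2$.

The state of the system is a vector $v=(v_1,\dots,v_n)\in\R^{nd}$, where
$v_k\in\R^d$ is the pseudo-velocity of ball $k$. For an edge $(i,j)$, put
\begin{align}\label{eq:ua}
u=(x_i-x_j)/2,\qquad a=\langle v_i-v_j,u\rangle,
\end{align}
and note that $|u|=1$. If $a\geq0$, let $\calT_{ij}(v)=v$. If $a<0$, let
$\calT_{ij}(v)$ be obtained from $v$ by the substitution
\begin{align}\label{eq:rule}
v_i\mapsto v_i-au,\qquad v_j\mapsto v_j+au.
\end{align}
This is the law of elastic collision for equal masses.

\begin{definition}
Let $\calE_1$ be a non-empty set of edges of the full graph, let
$\Gamma=(\gamma_t,\,t\geq1)$ be a sequence in $\calE_1$, and let
$v(0)\in\R^{nd}$. Set $v(t)=\calT_{\gamma_t}(v(t-1))$ for $t\geq1$. A
\emph{collision} is a time $t$ at which $v(t)\neq v(t-1)$.
\end{definition}

The kissing number $\tau_d$ is the largest number of non-overlapping unit balls
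in $\R^d$ that can touch a given unit ball. Clearly $\tau_d\geq2$.

\begin{theorem}\label{th:main}
For all $\bF$, $v(0)$, $\calE_1$ and $\Gamma$, there are fewer than $(2n)^{3m}$
collisions, where $m=|\calE_1|$. Moreover, if $\ell=\frac12 n\min(\tau_d,n)$ then
\begin{align}\label{eq:main}
(2n)^{3m}\leq(2n)^{3\ell}\leq 2^{-27}\,2^{16\ell}\,n^{-27/2}\,n^{15\ell/2}.
\end{align}
\end{theorem}

The last expression in \eqref{eq:main} is the bound of \cite[Thm.~2.2]{BD22}.
We prove Theorem \ref{th:main} at the end of Section \ref{se:bound}.

\section{Foldings}\label{se:fold}

For a unit vector $h\in\R^D$, consider the half-space
$H=\{y\in\R^D:\langle y,h\rangle\geq0\}$. The distance from a point $y$ to
$\prt H$ is $|\langle y,h\rangle|$. The \emph{folding} $\calF_H$ is given by
\begin{align*}
\calF_H(y)=
\begin{cases}
y & \text{if } y\in H,\\
y-2\langle y,h\rangle h & \text{if } y\notin H.
\end{cases}
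\end{align*}
If $y'=\calF_H(y)\neq y$, then $y'$ is the mirror image of $y$ in $\prt H$, and
\begin{align}\label{eq:jump}
y'-y=|y'-y|\,h,\qquad |y'|=|y|,\qquad (y+y')/2\in\prt H.
\end{align}

We now recall the representation of collisions from \cite{ABD23}. For an edge
$(i,j)$ and $u$ as in \eqref{eq:ua}, let $z_{ij}\in\R^{nd}=(\R^d)^n$ be the unit
vector with $i$-th component $u/\sqrt2$, $j$-th component $-u/\sqrt2$, and all
other components zero. Let $H_{ij}=\{v:\langle v,z_{ij}\rangle\geq0\}$. We have
$\langle v,z_{ij}\rangle=a/\sqrt2$, so adding $-2\langle v,z_{ij}\rangle z_{ij}$
to $v$ is exactly the substitution \eqref{eq:rule}. Hence
\begin{align}\label{eq:rep}
\calT_{ij}=\calF_{H_{ij}}.
\end{align}
In this setting, the middle identity in \eqref{eq:jump} is conservation of
energy.

\section{A bound on the number of foldings}\label{se:bound}

Let $h_1,\dots,h_m\in\R^D$ be unit vectors and let $H_1,\dots,H_m$ be the
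corresponding half-spaces. Assume that a vector $w\in\R^D$ satisfies
\begin{align}\label{eq:w}
\langle w,h_i\rangle\geq1,\qquad i=1,\dots,m.
\end{align}

\begin{definition}\label{de:chain}
A \emph{chain} with $N$ \emph{jumps} is a sequence of \emph{vertices}
$y_0,\dots,y_N\in\R^D$, together with indices
$\alpha_1,\dots,\alpha_N\in\{1,\dots,m\}$, such that
$y_k=\calF_{H_{\alpha_k}}(y_{k-1})\neq y_{k-1}$ for $k=1,\dots,N$. We say that
the $k$-th jump \emph{uses} $H_{\alpha_k}$ and has length $|y_k-y_{k-1}|$. The
\emph{length} of a chain is the sum of the lengths of its jumps.
\end{definition}

\begin{lemma}\label{le:key}
If a vertex $p$ of a chain lies within distance $\delta$ of each of the
hyperplanes $\prt H_1,\dots,\prt H_m$, then the length of the whole chain is at
most $4|w|^2\delta$.
\end{lemma}

\begin{proof}
The vertex $p$ cuts the chain into two parts. Consider either one. Let $q$ be
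its other endpoint, $L$ its length, and $t_i$ the total length of its jumps that
use $H_i$. By \eqref{eq:jump},
\begin{align*}
q-p=\pm\sum_{i=1}^m t_ih_i,\qquad t_i\geq0,\qquad \sum_{i=1}^m t_i=L,
\end{align*}
where the sign depends on whether $q$ comes after or before $p$. Taking the
inner product with $w$ and using \eqref{eq:w}, we get
\begin{align}\label{eq:lower}
L\leq|\langle w,q-p\rangle|\leq|w|\,|q-p|.
\end{align}
Taking the inner product with $p$ and using $|q|=|p|$, we get
\begin{align}\label{eq:upper}
|q-p|^2=2\langle p,p-q\rangle
\leq2\sum_{i=1}^m t_i\,|\langle p,h_i\rangle|\leq2\delta L.
\end{align}
Thus $L^2\leq2|w|^2\delta L$, and so each of the two parts has length at most
$2|w|^2\delta$.
\end{proof}

\begin{theorem}\label{th:fold}
If $M$ is an integer greater than $4|w|^2$, then every chain has fewer than
$M^m$ jumps.
\end{theorem}

\begin{proof}
We use induction on $m$, with $w$ and $M$ fixed. If $m=1$, a chain has at most
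one jump, and $M>4$ by \eqref{eq:w}.

Let $m\geq2$ and suppose that the claim fails. After truncation we have a chain
with exactly $M^m$ jumps. Let $\Lambda>0$ be its length. Cut it into $M$
consecutive chains with $M^{m-1}$ jumps each, and take the shortest one. Its
length is at most $\Lambda/M$. By the induction hypothesis, it uses all $m$
half-spaces. By \eqref{eq:jump}, the polygonal line through its vertices
therefore meets every $\prt H_i$, so its first vertex lies within distance
$\Lambda/M$ of every $\prt H_i$. Lemma \ref{le:key}, applied to the whole chain,
gives
\begin{align*}
\Lambda\leq4|w|^2\Lambda/M<\Lambda,
\end{align*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
As in \cite{BD22}, we build $w$ from the positions of the balls. Choose one
vertex in each connected component of the full graph, and let $\rho(k)$ be the
vertex chosen in the component of $k$. Define $w=(w_1,\dots,w_n)\in\R^{nd}$ by
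\begin{align*}
w_k=(x_k-x_{\rho(k)})/\sqrt2.
\end{align*}
For an edge $(i,j)$ we have $\rho(i)=\rho(j)$, so $w_i-w_j=\sqrt2\,u$ and
$\langle w,z_{ij}\rangle=1$. Hence \eqref{eq:w} holds for the $m$ vectors
$z_{ij}$, $(i,j)\in\calE_1$. A path with at most $n-1$ edges joins $k$ to
$\rho(k)$, so $|x_k-x_{\rho(k)}|\leq2(n-1)$ and
\begin{align*}
4|w|^2\leq8n(n-1)^2<(2n)^3.
\end{align*}
By \eqref{eq:rep}, the vector $v(0)$ and the states after the first $N$
collisions form a chain with $N$ jumps. Theorem \ref{th:fold} with $M=(2n)^3$
shows that $N<(2n)^{3m}$.

It remains to check \eqref{eq:main}. Each ball touches at most $\min(\tau_d,n)$
others, so $m\leq\ell$. The last expression in \eqref{eq:main}, divided by
$(2n)^{3\ell}$, equals $2^{13\ell-27}n^{9(\ell-3)/2}$. This exceeds $1$ because
$\ell\geq n\geq3$.
\end{proof}

\section{Comparison with earlier results}\label{se:comp}

Burdzy and Duarte deduce their bound from the following theorem on foldings. We
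allow here half-spaces whose boundaries do not contain the origin. Foldings are
still reflections in the boundaries, and chains are as in Definition
\ref{de:chain}.

\begin{theorem}[{\cite[Thm.~4.4]{BD22}}]\label{th:old}
Suppose that $m\geq2$ closed half-spaces contain a common ball $\calB(w_0,r)$,
where $0<r<1$. Then a chain starting in $\calB(w_0,1)$ has at most
$2\pi\,308^{m-2}r^{-5(m-2)-1}$ jumps.
\end{theorem}

\begin{remark}
(i) Our argument applies under the hypotheses of Theorem \ref{th:old} as well.
Let $f_i$ be the signed distance to $\prt H_i$, positive inside $H_i$. If a jump
from $y$ to $y'$ uses $H_i$ and has length $t$, then $y'-y=th_i$ and the midpoint
$(y+y')/2$ lies on $\prt H_i$. Hence, for every point $z$,
\begin{align}\label{eq:fejer}
|y-z|^2-|y'-z|^2=2t\,\langle h_i,\,z-(y+y')/2\rangle=2t\,f_i(z).
\end{align}
This computation is standard in the relaxation method for linear inequalities;
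see \cite{MS54}. Since $f_i(w_0)\geq r$, it shows that the chain stays in
$\calB(w_0,1)$. Let $p$, $q$, $L$ and $\delta$ be as in Lemma \ref{le:key} and
its proof. Summing \eqref{eq:fejer} over the jumps between $p$ and $q$, first
with $z=w_0$ and then with $z=p$, we obtain
\begin{align*}
2rL\leq\left|\,|p-w_0|^2-|q-w_0|^2\right|\leq2|q-p|,
\qquad |q-p|^2\leq2\delta L.
\end{align*}
These are \eqref{eq:lower} and \eqref{eq:upper} with $1/r$ in place of $|w|$. The
proof of Theorem \ref{th:fold} now applies to chains in $\calB(w_0,1)$ with
$M=\lfloor4/r^2\rfloor+1$, and shows that there are fewer than $(5/r^2)^m$ jumps.
This improves Theorem \ref{th:old} for every $m\geq3$. For $m=2$, the planar
argument in \cite[Lemma 4.3]{BD22} gives a better estimate than ours.

(ii) The proof of Theorem \ref{th:old} in \cite{BD22} has four parts: a proof by
contradiction that some hyperplane is always far away, a trigonometric estimate
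that converts displacement into progress toward $w_0$, a recursive construction
of three sequences of indices, and a separate treatment of two half-spaces.
Lemma \ref{le:key} takes the place of the first part. The second is not needed,
because length is additive along a chain. The third is replaced by picking the
shortest of $M$ blocks, and the fourth by the trivial case $m=1$.

(iii) Inequality \eqref{eq:lower} is known. It appears in the proof of
\cite[Lemma 2.1]{Che06}, and for pinned balls it expresses the growth of the
monotone functional that \cite{ABD23} takes from \cite{Vas79,Ill89}. Chen
combines it with a lower bound for $\max_i|\langle p,h_i\rangle|$ on the unit
sphere. For a billiard in a cone with $m$ linearly independent normals he obtains
at most $m!\,(4/\lambda)^{m-1}$ reflections, where $\lambda$ is the smallest
eigenvalue of their Gram matrix. Using \eqref{eq:upper} instead removes the need
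for any independence.

(iv) The bound of \cite{ABD23}, as quoted in \cite[Thm.~6.2]{BD22}, is
\begin{align}\label{eq:abd}
\left(2^{21/2}dn^5/\alpha(\bF)\right)^{\tau_dn/2-1},
\end{align}
where $\alpha(\bF)\in(0,1]$ depends on the positions of the balls. For some
configurations, such as large trees, the estimates of \cite{ABD23} are better
than that of \cite{BD22}. Our bound is smaller than \eqref{eq:abd} for every
configuration. Indeed, $k=\tau_dn/2$ satisfies $k\geq\max(m,3)$, so
$3m\leq5(k-1)$ and $(2n)^{3m}\leq(32n^5)^{k-1}$.

(v) Since $m\leq n(n-1)/2$, the number of collisions is less than
$(2^{3/2}n^{3/2})^{n(n-1)}$ in every dimension. Unlike the dimension-free bound
in \cite{BD22}, this is smaller than the bound \eqref{eq:bfk} for moving balls.

(vi) Exponential growth in $m$ cannot be avoided. The proof of
\cite[Thm.~2.4]{BI18} gives $n$ balls in $\R^{n-1}$ with $m=n-1$ touching pairs,
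for which the cone $\bigcap H_{ij}$ contains a billiard trajectory with $2^m-1$
reflections. The successive velocities of that trajectory form a chain, so the
same balls, when pinned, can collide $2^m-1$ times.
\end{remark}

\end{document}
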